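# The Peierls bracket of a gauge theory on an arbitrary background: duality and exact degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khavkine proved that the Peierls bracket and the covariant symplectic form of a linearized gauge theory are non-degenerate and mutually inverse, assuming hyperbolic compatibility complexes and two global cohomological conditions. We assume instead a pointwise condition on the principal symbols of the gauge generators, and compute the degeneracy exactly. It is the space of stabilizers of the background near spatial infinity modulo the global ones. We also prove that compactly supported gauge-invariant observables are always in non-degenerate duality with gauge classes of solutions. The results apply to every globally hyperbolic solution of the Einstein–Yang–Mills–Higgs equations with $p$-form fields.

## 1. Previous results

Khavkine [1], generalizing Forger and Romero [2], proved that the Peierls formula inverts the covariant symplectic form under three hypotheses: hyperbolizability, global parametrizability of the constraints, and global recognizability of the gauge transformations. These require a compatibility operator for the gauge generator, together with a hyperbolic operator on its target. For gravity on a general background that hyperbolicity is only conjectured [1, §4.4].

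The theorem has an algebraic part: the causal propagator is a bijection from observables to gauge classes of spacelike compact solutions. This part is now known very generally, by Hack–Schenkel [3], Benini–Musante–Schenkel [4] and Bernardes–Erler–Fırat–Khavkine [5]. Bijectivity does not decide whether the symplectic form and the bracket are non-degenerate. On that question the best results I know are these.

* **Linearized gravity.** Fewster and Hunt proved non-degeneracy for compact Cauchy surfaces [6, Thm. 4.3]. The non-compact case is recorded as unresolved in [3]. Khavkine computed the degeneracy on backgrounds of constant curvature and posed the problem for general backgrounds [7]. Compatibility complexes under a regularity assumption are constructed in [8].
* **Maxwell $p$-forms.** Degeneracy and separation of solutions by observables follow from de Rham theory [9, 10].
* **Yang–Mills theory.** Costeri, Murro, Schmid and Singh recently characterized non-degeneracy, and proved separation and non-redundancy of the observables, for *flat* background connections [11].

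Theorem 1 settles these questions for all these theories and their couplings. It makes no assumption on curvature, symmetry, constancy of ranks, topology, or asymptotic behaviour. As in [1], all statements concern the linearization at a fixed background solution.

## 2. Statement of results

### Setting

Let $M=\mathbb R\times\Sigma$ be a connected globally hyperbolic spacetime of dimension $n\ge2$. The level sets of the first coordinate $t$ are spacelike Cauchy surfaces, and $\partial_t$ is timelike. Put $L=\{|t|\le1\}$.

A closed set is *retarded*, *advanced* or *spacelike compact* if it lies in $J^+(C)$, $J^-(C)$ or $J(C)=J^+(C)\cup J^-(C)$, respectively, for some compact $C$. We write $\Gamma$ for smooth sections, $\Gamma_c$ for compactly supported ones, and $\Gamma_+,\Gamma_-,\Gamma_{sc}$ for those with the three kinds of support above. Sections supported in a given closed set $C$ form $\Gamma_C$.

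The proof of Theorem 1 uses only one property of the causal structure: a retarded set meets each $\{t\le b\}$ in a compact set, and an advanced set meets each $\{t\ge a\}$ in a compact set. So it also applies to the more general cone structures of [1].

Bundles are real and of finite rank. We write $V^*$ for the dual bundle tensored with densities, $\langle\cdot,\cdot\rangle$ for the integration pairing, and a star for the formal transpose of an operator.

A *linear gauge theory* is a pair of differential operators
$$\Gamma(V_0)\xrightarrow{K}\Gamma(F)\xrightarrow{P}\Gamma(F^*),\qquad P^*=P,\quad PK=0.$$
Here $P$ is the linearized Euler–Lagrange operator and $K$ generates gauge transformations. Call $f\in\Gamma(F^*)$ *conserved* if $K^*f=0$. Define
$$\mathcal S=\frac{\ker P|_{\Gamma}}{K\Gamma},\qquad \mathcal S_{sc}=\frac{\ker P|_{\Gamma_{sc}}}{K\Gamma_{sc}},\qquad \mathcal O=\frac{\ker K^*|_{\Gamma_c}}{P\Gamma_c}.$$
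Under the hypotheses of [1], $\mathcal S_{sc}$ and $\mathcal O$ are its formal tangent and cotangent spaces [1, §3.3.2]. Let $\iota:\mathcal S_{sc}\to\mathcal S$ be the natural map.

Write $u\cdot Pv-v\cdot Pu=d\omega(u,v)$, with $\omega$ an antisymmetric bidifferential operator. For solutions $u,v$, at least one of them spacelike compact, the covariant symplectic form is
$$\Omega(u,v)=\int_{t=\mathrm{const}}\omega(u,v).$$

### Hypotheses

The dynamical hypotheses say that Peierls' prescription makes sense.

* **(H1)** Every conserved $f\in\Gamma_c$ equals $Pu_+=Pu_-$ for some $u_\pm\in\Gamma_\pm$.
* **(H2)** Every solution in $\Gamma_+$ or $\Gamma_-$ lies in $K\Gamma_{sc}$.
* **(H3)** Every conserved $f\in\Gamma_L$ equals $Pu_+=Pu_-$, with $u_+=0$ for $t<-1$ and $u_-=0$ for $t>1$.

All three follow from a hyperbolic gauge fixing (Proposition 7). Under (H1) and (H2), the Peierls map $E:\mathcal O\to\mathcal S_{sc}$ and the Peierls bracket $\Pi$ are
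$$E[f]=[u_+-u_-],\qquad \Pi(f,g)=\langle Ef,g\rangle .$$

The remaining hypothesis concerns only symbols. To allow mixed orders, let each bundle be a direct sum of subbundles with integer weights. An operator has *weighted order* $m$ if its block from weight $w$ to weight $w'$ has order at most $m+w-w'$. The terms of exactly that order, with $\partial$ replaced by a covector $\zeta$, form its symbol. Dual bundles carry the opposite weights.

* **(CE)** There is a complex of differential operators of weighted order $0$,
$$\Gamma(V_2)\xrightarrow{R'}\Gamma(V_1)\xrightarrow{R}\Gamma(V_0)\xrightarrow{K}\Gamma(F),$$
whose complexified symbol sequence is exact at $V_1$ and $V_0$ for every nonzero **complex** covector.

For first-order operators, the weights $3,2,1,0$ give the usual principal symbols. The operators $R,R'$ describe gauge transformations of the gauge parameters. If $V_1=V_2=0$, then (CE) says that the symbol of $K$ is injective at nonzero complex covectors. No compatibility operator to the right of $K$ is required.

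Finally, put
$$\mathcal K=\ker K|_\Gamma,\qquad \mathcal K_\infty=\{\epsilon\in\Gamma(V_0):K\epsilon\in\Gamma_{sc}\}/\Gamma_{sc}(V_0).$$
Every spacelike compact set has a spacelike compact neighbourhood. By cutting off, $\mathcal K_\infty$ is therefore the space of germs at spatial infinity of solutions of $K\epsilon=0$, that is, $\varinjlim_C\ker K|_{M\setminus J(C)}$. For gravity these solutions are Killing fields.

### Theorems

**Theorem 1.** Assume (H1), (H2) and (CE).

**(a) Inversion.** There is a bijection $\Omega^\flat:\mathcal S_{sc}\to\mathcal O$ with $\Omega(u,v)=\langle u,\Omega^\flat v\rangle$. Its inverse is $E$, and $\Pi(f,g)=\Omega(Ef,Eg)$.

**(b) Duality.** The observables $\mathcal O$ separate the points of $\mathcal S$. If (H3) also holds, no nonzero element of $\mathcal O$ vanishes on $\mathcal S$. Thus $\Omega:\mathcal S\times\mathcal S_{sc}\to\mathbb R$ is then non-degenerate in both arguments.

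**(c) Exact degeneracy.** The radicals of $\Pi$ on $\mathcal O$ and of $\Omega$ on $\mathcal S_{sc}$ satisfy
$$\operatorname{rad}\Pi\;\cong\;\operatorname{rad}\Omega\;=\;\ker\iota\;\cong\;\operatorname{coker}(\mathcal K\to\mathcal K_\infty).$$

Hence $\Omega$ and $\Pi$ are non-degenerate **if and only if** every stabilizer germ at spatial infinity is the germ of a global stabilizer. In all cases they induce mutually inverse non-degenerate forms on $\iota(\mathcal S_{sc})$ and $\mathcal O/\operatorname{rad}\Pi$.

Part (a) is essentially known [1, 3, 4, 5] and is included for completeness. Parts (b) and (c) are the new results. They rest on the following analogue of de Rham's theorem.

**Theorem 2.** Assume (CE) and let $h\in\Gamma(F)$.

**(i)** On any manifold $M$: if $\langle h,f\rangle=0$ for all conserved $f\in\Gamma_c$, then $h=K\epsilon$ for some $\epsilon\in\Gamma(V_0)$.

**(ii)** On $M=\mathbb R\times\Sigma$: suppose that $\operatorname{supp}h\cap L$ is compact and that $\langle h,f\rangle=0$ for all conserved $f\in\Gamma_L$. Then there is $\epsilon\in\Gamma_c(V_0)$ with $K\epsilon=h$ on $\{|t|<1/4\}$.

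For a single operator, the use of complex covectors, the Nullstellensatz and kernels supported in cones goes back to Smith [12]. Isett, Mao, Oh and Tao [13] develop that theory with variable coefficients. Hintz [14] uses related solvability results to study the linearized Einstein equations with sources. Section 3 adapts the ideas of [12, 13] to complexes, and Section 4 globalizes by arguments of Mittag-Leffler type.

We use the standard pseudodifferential calculus, the Riesz theory of compact operators, and the open mapping and Hahn–Banach theorems.

## 3. A finiteness theorem with prescribed support

In this section $\Gamma(W_0)\xrightarrow{A}\Gamma(W_1)\xrightarrow{B}\Gamma(W_2)$ are differential operators of weighted order $0$ with $BA=0$. Their symbols $a(x,\zeta)$, $b(x,\zeta)$ are assumed to form an exact sequence for all complex $\zeta\neq0$.

**Lemma 3.** Near any point $x_0$, in local coordinates and frames, there is an integer $N\ge1$ such that for every multi-index $\alpha$ with $|\alpha|=N$,
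$$\zeta^\alpha\,\mathrm{Id}=a\,s_\alpha+s'_\alpha\, b.$$
Here $s_\alpha,s'_\alpha$ are symbols of differential operators of weighted order $N$ with smooth coefficients.

*Proof.* Let $\mathcal R$ be the ring of polynomials in $\zeta$ whose coefficients are germs at $x_0$ of smooth complex functions. Let $\mathcal I$ be the $\mathcal R$-module of matrices $as+s'b$, where $s,s'$ are matrices over $\mathcal R$. Since $ba=0$,
$$(as+s'b)(a\tau+\tau'b)=a(sa\tau+s\tau'b)+(s'b\tau')b,$$
so $\mathcal I$ is closed under products.

Consider the ideal $\mathfrak a=\{p\in\mathcal R:p\,\mathrm{Id}\in\mathcal I\}$. Give an entry of polynomial degree $d$, from weight $w$ to weight $w'$, the degree $d-w+w'$. Then $a$ and $b$ are homogeneous of degree $0$. Taking homogeneous components shows that $\mathfrak a$ is a homogeneous ideal. It also shows that $s,s'$ can be taken of degree $d$ when $p$ is homogeneous of degree $d$.

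Fix a complex $\zeta_0\ne0$. By exactness there are constant matrices $s,s'$ such that $X=as+s'b$ is the identity at $(x_0,\zeta_0)$. By Cayley–Hamilton, $(\det X)\mathrm{Id}$ is an $\mathcal R$-linear combination of positive powers of $X$. So $\det X\in\mathfrak a$, and $\det X(x_0,\zeta_0)=1$.

Evaluating $\mathfrak a$ at $x_0$ therefore gives an ideal of $\mathbb C[\zeta]$ with no nonzero common zero. By the Nullstellensatz it contains all monomials of some degree $N\geq 1$. Choose $p_\alpha\in\mathfrak a$, homogeneous of degree $N$, with $p_\alpha(x_0,\zeta)=\zeta^\alpha$. The coefficient matrix of the $p_\alpha$ is the identity at $x_0$, so it is invertible nearby. Hence $\zeta^\alpha\in\mathfrak a$. Finally, take real parts of the coefficients. ∎

Call a compact set $C$ *tame* if each of its points has a chart in which $C$ is given by $x_1,\dots,x_l\ge0$, for some $0\le l\le n$.

**Proposition 4.** If $C$ is tame, then $A\Gamma_C(W_0)$ has finite codimension in $\ker B|_{\Gamma_C(W_1)}$.

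*Proof.* **Step 1: scalar kernels.** Choose a smooth function $\vartheta$ on the unit sphere, supported in the positive orthant, with integral $1$. Choose a cutoff $\eta$ equal to $1$ near $0$ and supported in a small ball. Put
$$k_j(z)=\eta(z)\,z_j|z|^{-n}\vartheta(z/|z|),\qquad j=1,\dots,n.$$
Then $\sum_j\partial_jk_j-\delta$ is smooth. Each $k_j$ is a cut-off homogeneous function of degree $1-n$, smooth away from $0$. So convolution with $k_j$ is pseudodifferential of order $-1$.

Expanding the $N$-th convolution power of $\sum_j\partial_jk_j$ gives convolution operators $G_\alpha$ of order $-N$ with
$$\sum_{|\alpha|=N}\partial^\alpha G_\alpha=1+\text{smoothing}.$$
Their convolution kernels are supported in the positive orthant and in an arbitrarily small ball.

**Step 2: a homotopy preserving supports.** Cover $C$ by finitely many charts as in the definition of tameness, on each of which Lemma 3 holds. Choose functions $\psi$, compactly supported in these charts, with $\sum\psi=1$ near $C$. In each chart, Lemma 3 gives differential operators $H_\alpha,H'_\alpha$ of weighted order $N$ such that
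$$AH_\alpha+H'_\alpha B-\partial^\alpha$$
has weighted order $N-1$.

Let $G_\alpha$ act componentwise. If its kernel has small enough support, the Schwartz kernel of $G_\alpha\psi$ is compactly supported in the chart. Also $G_\alpha\psi$ preserves the property of being supported in $C$, since adding a vector of the positive orthant preserves the inequalities $x_i\ge0$. Define
$$S=\sum_{\psi,\alpha}H_\alpha G_\alpha\psi,\qquad S'=\sum_{\psi,\alpha}H'_\alpha G_\alpha\psi .$$
These operators preserve support in $C$, and
$$AS+S'B=\sum_{\psi,\alpha}\Big((AH_\alpha+H'_\alpha B)G_\alpha\psi+H'_\alpha[G_\alpha\psi,B]\Big).$$
Since $G_\alpha\psi$ is scalar, the commutator has weighted order $-N-1$. Hence $AS+S'B=\sum\psi-T$, where $T$ has weighted order $-1$.

**Step 3: compactness.** Let $\mathsf H^s$ denote the distributional sections of $W_1$ supported in $C$ whose weight-$w$ component has Sobolev regularity $s+w$. Let $X=\mathsf H^0\cap\ker B$, a Hilbert space. On $X$ we have
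$$AS=1-T.$$
The left side preserves support in $C$ and takes values in $\ker B$. So $T$ maps $X$ continuously into $X\cap \mathsf H^1$, and it is compact on $X$ by Rellich's theorem. Thus $(1-T)X$ has finite codimension in $X$.

Suppose a smooth $\rho$ equals $(1-T)\sigma$ with $\sigma\in X$. Iterating $\sigma=\rho+T\sigma$ shows that $\sigma$ is smooth. Then $\rho=AS\sigma\in A\Gamma_C(W_0)$. ∎

## 4. Proof of Theorem 2

We use two standard facts about a continuous linear map $\Phi:X\to Y$ of Fréchet spaces.

* If its range has finite codimension in a closed subspace of $Y$, then the range is closed.
* If its range is closed, every continuous functional on $X$ vanishing on $\ker\Phi$ equals $\lambda\circ\Phi$ for some continuous functional $\lambda$ on $Y$.

Also, by Hahn–Banach, a continuous functional on $\Gamma_C(V^*)$ is the restriction of a distributional section of $V$ on $M$.

For tame $C$ put $Z_C=\ker R^*|_{\Gamma_C(V_0^*)}$. Transposition preserves exactness of symbols, so Proposition 4 applies to the pairs $(K^*,R^*)$ and $(R^*,R'^*)$. It gives:

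* **(F1)** $K^*\Gamma_C(F^*)$ is closed and has finite codimension in $Z_C$.
* **(F2)** $R^*\Gamma_C(V_0^*)$ is closed.

**Lemma 5.** There is a properly supported pseudodifferential operator $W$ from $V_0$ to $V_1$ with the following property. For every distribution $u$, the section $u-RWu$ is smooth on each open set where $Ku$ is smooth.

*Proof.* This is the usual parametrix of an elliptic complex. Work with properly supported operators modulo smoothing ones, and fix auxiliary positive definite metrics, with adjoint $\dagger$. Let $\Lambda$ have principal symbol $|\xi|^w$ on each summand of weight $w$. Then $\tilde K=\Lambda K\Lambda^{-1}$ and $\tilde R=\Lambda R\Lambda^{-1}$ have order $0$, and $\tilde K\tilde R=0$.

By (CE), $\Delta=\tilde K^\dagger\tilde K+\tilde R\tilde R^\dagger$ is elliptic. It commutes with $\tilde R\tilde R^\dagger$, so
$$1=\Delta^{-1}\tilde K^\dagger\tilde K+\tilde R\tilde R^\dagger\Delta^{-1}.$$
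Conjugating back, and taking real parts, gives $1=W'K+RW$ modulo smoothing operators. The claim follows from pseudolocality of $W'$. ∎

Note that $K(u-RWu)=Ku$.

### Proof of (i)

By hypothesis, $\ell(K^*f)=\langle h,f\rangle$ defines a linear functional on $K^*\Gamma_c(F^*)$. Extend it linearly, with no continuity requirement, to $Z=\ker R^*|_{\Gamma_c}$.

For tame $C$, the functional $\ell$ is continuous on $K^*\Gamma_C$ by (F1) and the open mapping theorem. That subspace is closed and of finite codimension in $Z_C$, so $\ell$ is continuous on $Z_C$.

Exhaust $M$ by compact domains $C_j\subset\operatorname{int}C_{j+1}$ with smooth boundary. If $M$ is compact, take $C_j=M$. Choose distributions $u_j$ agreeing with $\ell$ on $Z_{C_j}$.

The difference $u_{j+1}-u_j$ vanishes on $Z_{C_j}$. By (F2) there is a distribution $w_j$ such that $u_{j+1}-u_j=Rw_j$ as functionals on $\Gamma_{C_j}(V_0^*)$. Replacing $u_{j+1}$ by $u_{j+1}-Rw_j$ does not change its values on $Z$. By induction we may therefore assume that $u_{j+1}=u_j$ on $\Gamma_{C_j}(V_0^*)$ for all $j$.

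The $u_j$ now define a distribution $u$ that agrees with $\ell$ on $Z$. In particular $Ku=h$. By Lemma 5, $\epsilon=u-RWu$ is a smooth solution. ∎

### Proof of (ii)

Exhaust $\Sigma$ by compact domains $D_j\subset\operatorname{int}D_{j+1}$ with smooth boundary. If $\Sigma$ is compact, take $D_j=\Sigma$. The shells
$$N_j=[-1,1]\times(D_{j+1}\setminus\operatorname{int}D_j)$$
are tame. Choose $\phi_j\in C_c^\infty(\operatorname{int}D_{j+1})$ equal to $1$ near $D_j$. Let $\pi_j$ denote restriction to $\mathbb R\times D_j$, and put
$$Y_k=\{f\in\Gamma_L(F^*):K^*f=0\text{ on }\mathbb R\times D_k\},\qquad Y=\bigcap_kY_k .$$

**Step 1: for each $j$ there is $k>j$ with $\pi_jY_k=\pi_jY$.**

If $f\in Y_{j+1}$, then $K^*(\phi_jf)\in Z_{N_j}$. By (F1), for $f$ in a subspace of finite codimension we have $K^*(\phi_jf)=K^*g$ with $g\in\Gamma_{N_j}$. For such $f$, the section $\phi_jf-g$ lies in $Y$ and has the same restriction $\pi_j$ as $f$. Thus $\pi_jY$ has finite codimension in $\pi_jY_{j+1}$.

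The decreasing sequence $(\pi_jY_k)_{k>j}$ lies between these two spaces, so it stabilizes, say at $U_j$. Taking $k$ large enough for both $j$ and $j+1$ shows that restriction $U_{j+1}\to U_j$ is onto. Any element of $U_j$ can therefore be extended successively to $U_{j+1},U_{j+2},\dots$, and the extensions define an element of $Y$. Hence $U_j=\pi_jY$.

**Step 2: a distributional solution vanishing on a shell.**

Choose $j$ with $\operatorname{supp}h\cap L\subset\mathbb R\times D_j$, and take $k$ from Step 1. Since $h$ annihilates $Y$, it annihilates $Y_k$. Put $C=[-1,1]\times D_{k+1}$ and consider
$$\Phi:\Gamma_C(F^*)\oplus\Gamma_{N_k}(V_0^*)\to\Gamma_C(V_0^*),\qquad \Phi(f,\sigma)=K^*f+\sigma .$$
By (F1), its range has finite codimension in
$$Z_C+\Gamma_{N_k}(V_0^*)=\{\rho\in\Gamma_C(V_0^*):R^*\rho\in R^*\Gamma_{N_k}(V_0^*)\}.$$
This space is closed by (F2), so $\Phi$ has closed range.

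If $\Phi(f,\sigma)=0$, then $f\in Y_k$, and so $\langle h,f\rangle=0$. Hence there is a distribution $u$ with
$$\langle u,K^*f+\sigma\rangle=\langle h,f\rangle\quad\text{for all }(f,\sigma).$$
Thus $Ku=h$ on $\operatorname{int}C$, and $u=0$ on $\operatorname{int}N_k$.

**Step 3: cutting off and smoothing.**

Choose $\theta\in C_c^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$. The distribution $u'=\theta(t)\phi_ku$ has compact support. We have $\phi_ku=u$ on $\operatorname{int}C$, and $h=0$ on $L\setminus(\mathbb R\times D_j)$. Therefore $Ku'=h$ on all of $\{|t|<\frac12\}$.

By Lemma 5, $u'-RWu'$ has compact support, is smooth on $\{|t|<\frac12\}$, and solves the same equation there. Multiply it by a smooth function of $t$ that is supported in $(-\frac12,\frac12)$ and equals $1$ on $[-\frac14,\frac14]$. This gives $\epsilon$. ∎

## 5. Proof of Theorem 1

Let $u$ be a solution. Let $w$ be a section with $w=0$ for $t<-1$ and $Pw=0$ for $t>1$. If one of $u,w$ is spacelike compact, Stokes' theorem on $\{|t|\le2\}$ gives
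$$\langle u,Pw\rangle=\int_{t=2}\omega(u,w).\tag{1}$$
Fix a smooth $\chi(t)$ equal to $0$ for $t\le-1$ and to $1$ for $t\ge1$. For a spacelike compact solution $v$, the section $P(\chi v)$ is conserved and compactly supported. By (1),
$$\Omega(u,v)=\langle u,P(\chi v)\rangle.\tag{2}$$
If $v=K\epsilon$ with $\epsilon\in\Gamma_{sc}$, then $P(\chi v)=P([\chi,K]\epsilon)\in P\Gamma_c$. So, as in [1],
$$\Omega^\flat[v]=[P(\chi v)]$$
defines a map $\mathcal S_{sc}\to\mathcal O$, and $\Omega$ descends to $\mathcal S\times\mathcal S_{sc}$.

**Proposition 6.** For any linear gauge theory, $\Omega^\flat$ is bijective if and only if (H1) and (H2) hold. Its inverse is then $E$.

*Proof.* Assume (H1) and (H2). By (H2), the class $[u_+-u_-]$ is independent of the choice of $u_\pm$. If $f=Pw$ with $w\in\Gamma_c$, we may take $u_\pm=w$. So $E$ is well defined.

For $f=P(\chi v)$, take $u_+=\chi v$ and $u_-=(\chi-1)v$. This gives $E\Omega^\flat=1$. For any conserved $f\in\Gamma_c$,
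$$P\big(\chi(u_+-u_-)\big)=f-P\big((1-\chi)u_++\chi u_-\big),$$
and $(1-\chi)u_++\chi u_-$ has compact support. This gives $\Omega^\flat E=1$.

Conversely, if $\Omega^\flat$ is onto, every conserved $f\in\Gamma_c$ has the form
$$f=P(\chi v+w)=P((\chi-1)v+w)$$
with $v$ a spacelike compact solution and $w\in\Gamma_c$. This is (H1). If $v\in\Gamma_\pm$ is a solution, then one of $\chi v$, $(\chi-1)v$ has compact support, so $\Omega^\flat[v]=0$. Thus injectivity gives (H2). ∎

**Part (a)** follows from Proposition 6 and (2), since $\Pi(f,g)=\langle Ef,\Omega^\flat Eg\rangle=\Omega(Ef,Eg)$.

**Part (b).** A solution annihilated by $\mathcal O$ lies in $K\Gamma$ by Theorem 2(i). This is the first claim.

For the second, let $v$ be a spacelike compact solution with $\Omega(u,v)=0$ for all solutions $u$. By (a), it suffices to show that $v\in K\Gamma_{sc}$.

Let $f\in\Gamma_L$ be conserved, and take $u_\pm$ from (H3). Then $u_+-u_-$ is a solution that equals $u_+$ near $t=2$. By (1),
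$$\langle v,f\rangle=\int_{t=2}\omega(v,u_+)=\Omega(v,u_+-u_-)=0 .$$
Theorem 2(ii) gives $\epsilon\in\Gamma_c$ such that $v-K\epsilon$ vanishes for $|t|<\frac14$. The parts of $v-K\epsilon$ in $t>0$ and in $t<0$ are then smooth solutions, in $\Gamma_+$ and $\Gamma_-$ respectively. By (H2), $v\in K\Gamma_{sc}$.

**Part (c).** By (a), $E$ maps $\operatorname{rad}\Pi$ isomorphically onto $\operatorname{rad}\Omega$. Also by (a), $[v]\in\operatorname{rad}\Omega$ if and only if $\mathcal O$ annihilates $v$. By the first claim of (b), this means $\iota[v]=0$.

Finally, $[\epsilon]\mapsto[K\epsilon]$ maps $\mathcal K_\infty$ onto $\ker\iota$. Its kernel consists of the classes with $K\epsilon=K\epsilon'$ for some $\epsilon'\in\Gamma_{sc}$. This is exactly the image of $\mathcal K$. ∎

## 6. Applications

### Verifying the dynamical hypotheses

An operator is *Green hyperbolic* if it and its transpose have retarded and advanced Green operators. Normally hyperbolic operators are examples. A Green hyperbolic operator is bijective on smooth sections with past compact support, and its inverse propagates supports into their causal future. The same holds with time reversed [15].

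**Proposition 7.** Suppose there are differential operators $r,s,c$ and Green hyperbolic operators $Q,Q_0$ with
$$Q=rP+sc,\qquad QK=sQ_0.\tag{3}$$
Then (H1), (H2) and (H3) hold.

*Proof.* We treat the retarded case, with all inverses retarded. If $v\in\Gamma_+$ and $Pv=0$, then $Qv=scv=QKQ_0^{-1}cv$. So $v=KQ_0^{-1}cv$, which proves (H2).

Let $f$ be conserved with past compact support, and put $w=(Q^*)^{-1}f$. Then $Q_0^*s^*w=K^*Q^*w=0$, so $s^*w=0$. Hence $f=Q^*w=P(r^*w)$, and $r^*w$ is supported in $J^+(\operatorname{supp}f)$. This proves (H1) and (H3). ∎

**Comparison with [1].** Hyperbolizability in the sense of [1, §3.3.1] gives (3), with $(Q,Q_0,r,s,c)=(\dot f,\dot k,\bar r,\dot s,\bar r_s)$ in the notation used there. Global recognizability implies that a spacelike compact section annihilating all conserved $f\in\Gamma_c$ lies in $K\Gamma_{sc}$ [1, §3.2.4]. Propositions 6 and 7 then give inversion and non-degeneracy. So even without (CE), the main theorem of [1] holds with both local and global parametrizability deleted.

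### Gravity coupled to gauge and matter fields

Let $n\ge3$. The fields are:

* a metric $g$;
* a connection $\mathcal A$ on a principal bundle with compact structure group;
* a section $\phi$ of an associated orthogonal vector bundle;
* finitely many $p$-form fields ($p\geq1$), with local potentials $\mathcal B$ and globally defined field strengths $\mathcal H=d\mathcal B$.

Take the Lagrangian
$$\Big(\mathrm{Scal}_g-2\Lambda-|F_{\mathcal A}|^2-|\nabla^{\mathcal A}\phi|^2-U(\phi)-\sum|\mathcal H|^2\Big)\mathrm{vol}_g,$$
where $\Lambda$ is a constant and $U$ is a smooth invariant potential. One may add terms $\mathcal B\wedge\mathcal H\wedge\mathcal H$, as in the bosonic sector of eleven-dimensional supergravity. One may also omit matter fields, or freeze the metric and omit diffeomorphisms.

**Corollary 8.** All conclusions of Theorem 1 hold for the linearization of these theories at every smooth globally hyperbolic solution.

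*Proof.* The gauge generator is
$$K(\xi,\alpha,\lambda)=\big(\mathcal L_\xi g,\ \ i_\xi F_{\mathcal A}+d_{\mathcal A}\alpha,\ \ \nabla^{\mathcal A}_\xi\phi-\alpha\phi,\ \ i_\xi\mathcal H+d\lambda\big).$$
Since the equations are variational and gauge invariant, and the background solves them, $P^*=P$ and $PK=0$.

Take $R\mu=(0,0,d\mu)$ and $R'=d$, on forms of degrees $p-2$ and $p-3$. The symbol of $K$ is
$$(\xi,\alpha,\lambda)\mapsto(\zeta\otimes\xi^\flat+\xi^\flat\otimes\zeta,\ \zeta\otimes\alpha,\ 0,\ \zeta\wedge\lambda).$$
For complex $\zeta\ne0$, the first two components are injective in $\xi$ and $\alpha$, and the Koszul complex $\zeta\wedge$ is exact. This proves (CE).

Write perturbations as $(h,a,\varphi,b)$, and put $\bar h=h-\frac12g\operatorname{tr}h$. The couplings between different fields in $P$, and the Chern–Simons contributions, have order at most one. Trace reversal is invertible for $n\geq3$. So there is a bundle isomorphism $r$ such that, modulo terms of order at most one,
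$$rP(h,a,\varphi,b)\equiv\big(-\Box h+\mathcal L_{\operatorname{div}\bar h}\,g,\ \ \delta_{\mathcal A}d_{\mathcal A}a,\ \ -\Box\varphi,\ \ \delta db\big).$$
Put
$$c(h,a,\varphi,b)=(-\operatorname{div}\bar h,\ \delta_{\mathcal A}a,\ \delta b),\qquad c'(\xi,\alpha,\lambda)=\delta\lambda.$$
Then $Q=rP+Kc$ and $Q_0=cK+Rc'$ both have principal part $-\Box$, so they are normally hyperbolic. Moreover $QK=KcK=KQ_0$. Proposition 7 applies with $s=K$. ∎

**Corollary 9.** For pure gravity on any globally hyperbolic Einstein spacetime,
$$\operatorname{rad}\Omega\;\cong\;\frac{\{\text{germs of Killing fields at spatial infinity}\}}{\{\text{germs of global Killing fields}\}}.$$
In particular:

1. If no open subset of $M$ carries a nonzero Killing field, then $\Omega$ is non-degenerate.
2. If $(M,g)$ is real analytic and simply connected, and $\Sigma$ has $e$ ends with $1\le e<\infty$, then $\dim\operatorname{rad}\Omega=(e-1)\dim\mathcal K$. This gives $0$ for Minkowski space, $4$ for the Kruskal spacetime, and $2$ for the exterior of a rotating subextremal Kerr black hole.
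3. There are vacuum spacetimes diffeomorphic to $\mathbb R^4$, with a complete asymptotically flat Cauchy surface $\mathbb R^3$, on which $\Omega$ is degenerate.

*Proof.* The formula and (1) follow from Theorem 1(c).

For (2), every spacelike compact set lies in $J(C)$ for some compact $C\subset\{t=0\}$. The set $M\setminus J(C)$ deformation retracts onto $\Sigma\setminus C$ along the $t$-lines. So it has exactly $e$ components for a cofinal family of sets $C$. On a simply connected analytic pseudo-Riemannian manifold, every Killing field on a connected open subset extends uniquely to the whole manifold [16]. Thus $\mathcal K_\infty\cong\mathcal K^e$, with $\mathcal K$ embedded diagonally.

For (3), Corvino [17] constructed complete scalar-flat metrics on $\mathbb R^3$ that are exactly Schwarzschild, of mass $m>0$, outside a compact ball $C$. Let $M$ be the maximal globally hyperbolic development of such time-symmetric data. By uniqueness for the Einstein equations, $M\setminus J(C)$ embeds isometrically in the Schwarzschild spacetime. It therefore carries the static Killing field.

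Suppose the germ of that field extended to a global Killing field $\xi$. Since $M$ is Ricci-flat, $*d\xi^\flat$ would be closed on $M$. Its integral over a large sphere in $\mathbb R^3$ would then vanish. But this is the Komar integral, a nonzero multiple of $m$. ∎

So the degeneracy can be nonzero even when the topology is trivial.

**Remark.** The hypotheses of [1] cannot hold on all these backgrounds. A formally exact compatibility operator in the sense of [1, App. B.2] forces all high prolongations of $K$ to have locally constant rank. Indeed, the ranks of two consecutive maps in an exact jet sequence are lower semicontinuous and have constant sum.

Consider a connected Ricci-flat spacetime that is flat on an open set but not everywhere, such as a globally hyperbolic neighbourhood of a point on the front of a sandwich wave. A jet in the kernel of a high prolongation is determined by $(\xi,\nabla\xi)$ and satisfies $\mathcal L_\xi\mathrm{Riem}=0$ at its base point. In the flat region this kernel has dimension $n(n+1)/2$. Where $\mathrm{Riem}\neq0$ it is smaller, because no nonzero Weyl tensor is Lorentz invariant. Hence no such compatibility operator exists.

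## 7. Sharpness

**Hypothesis (CE) cannot be omitted, even for compact $\Sigma$.** Let $M=\mathbb R\times\mathbb T^2$ and $X=\partial_x+\beta\partial_y$, with $\beta$ a Liouville number. Choose a flat product metric in which $\partial_t\pm X$ are timelike. For $a=(a_0,a_1)$ put
$$e=\partial_ta_1-Xa_0,\qquad Pa=(Xe,-\partial_te),\qquad K\epsilon=(\partial_t\epsilon,X\epsilon).$$
Then (3) holds with $r=\operatorname{diag}(1,-1)$, $s=K$, $ca=\partial_ta_0-Xa_1$, and both $Q$ and $Q_0$ equal to $(\partial_t-X)(\partial_t+X)$. So (H1)–(H3) hold, and $\mathcal K_\infty=0$.

Choose integers $p_j$ and $2\le q_1<q_2<\cdots$ with $0<|p_j+\beta q_j|\le q_j^{-j}$. The function
$$f=\sum_j(p_j+\beta q_j)\cos(p_jx+q_jy)$$
is smooth. The solution $(0,f)$ is a limit of pure gauge solutions, given by the partial sums, so it lies in $\operatorname{rad}\Omega$. It is not pure gauge, since a solution of $X\epsilon=f$ would have Fourier coefficients not tending to zero. Thus Theorem 1(b) and (c) both fail.

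**Real covectors do not suffice in (CE).** We use the non-Hausdorff Dolbeault cohomology of the Hartogs figure (compare [18]). Let $\Sigma=U_1\cup U_2\subset\mathbb C^2$, where
$$U_1=\{|z|<1,\ |w|<\tfrac12\},\qquad U_2=\{\tfrac12<|z|<1,\ |w|<1\}.$$
Give $\Sigma$ a complete metric and $M$ the product metric.

Let $D=dt\wedge\partial_t+\bar\partial$ act on the forms generated by $dt,d\bar z,d\bar w$, regarded as real bundles. Take $K=D$ in degree $0$ and $P=D$ in degree $1$, with the pairing $\operatorname{Re}\int dz\wedge dw\wedge a\wedge f$. Then (3) holds with $r=c=i_{\partial_t}$, $s=K$, and both $Q$ and $Q_0$ equal to $\partial_t$. The symbol of $K$ is injective at every nonzero real covector.

Let $\psi_1,\psi_2$ be a partition of unity subordinate to $U_1,U_2$. For $\gamma$ holomorphic on $U_1\cap U_2$, the form $v_\gamma=\gamma\,\bar\partial\psi_1$ is a solution. It is pure gauge exactly when $\gamma$ is a sum of functions holomorphic on $U_1$ and on $U_2$.

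Take $\gamma=z^{-1}(w-\frac34)^{-1}$. It is not such a sum, because its $z^{-1}$ Laurent coefficient does not extend to $|w|<1$. But it is a locally uniform limit of polynomials in $z^{-1}$ and $w$, which are holomorphic on $U_2$. So $v_\gamma$ is nonzero in $\mathcal S$ and is annihilated by $\mathcal O$. Thus Theorem 1(b) fails.
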